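\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Moduli of curves with symmetries]{Dimension of the moduli space of a germ of curve with symmetries in $\C^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

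\begin{abstract}
Let $G$ be a finite group acting on $(\C^2,0)$. We compute the number of moduli of an arbitrary reduced $G$-invariant germ of curve, as a sum over the infinitely near points of its desingularization. For the generic invariant curve, we also determine the Tjurina number and the representations of $G$ on the equisingular deformations and on the Saito module. The case of the trivial group and of an irreducible curve is Genzmer's formula.
\end{abstract}
\maketitle

\section*{Introduction}

Zariski's moduli problem \cite{Za} asks how many analytic parameters remain once the topological type of a germ of plane curve $S$ is fixed. The first answers, due to Ebey \cite{Eb}, Zariski, Delorme \cite{De} and Brian\c con, Granger and Maisonobe \cite{BGM}, concern special topological types. The analytic classification was later achieved by Hefez and Hernandes \cite{HH} for branches, and by Hernandes and Rodrigues Hernandes \cite{HR} in general.

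In \cite{G1}, Genzmer proved that the generic dimension of the moduli space of a branch is
\begin{equation}\label{eq:genzmer}
\sum_{p}\sigma(\nu(S_p)),\qquad \sigma(k)=\left\lfloor (k-3)^2/4\right\rfloor .
\end{equation}
Here $p$ runs over the centers of the minimal desingularization, $S_p$ is the germ at $p$ of the reduced total transform of $S$, and $\nu$ is the multiplicity. This gave the minimal Tjurina number of a branch \cite{AABM,GH}, and Fortuny Ayuso and Rib\'on found a constructive proof \cite{FR}. Genzmer then obtained an algorithm for reducible curves \cite{G2,G3,G4}.

These results describe the generic curve of a topological class. They do not apply to curves with a prescribed group of symmetries, which are usually far from generic. For such curves the equivariant topology \cite{CDG}, the equivariant versal deformation \cite{Ri,Do} and the character of the Milnor algebra \cite{Wl} have been studied. To our knowledge, their number of moduli and their Tjurina number were not known in general.

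We solve this problem for every finite group and every reduced curve. The integer $\sigma(\nu(S_p))$ in (\ref{eq:genzmer}) is replaced by a representation of the stabilizer of $p$, which is computed by hand from characters.

\subsection*{The dimension of the symmetric strata.}

A finite group of automorphisms of $(\C^2,0)$ can be linearized, so let $G\subset\mathrm{GL}(V)$ be finite, with $V=\C^2$. Let $S$ be a reduced $G$-invariant germ of curve. Its minimal desingularization
\[
E:(\MM,D)\to(\C^2,0),\qquad D=\bigcup_i D_i,
\]
is obtained by blowing up the points where the reduced total transform does not have normal crossings. It is equivariant. Let $\Sigma=E^{-1}(S)$, with its reduced structure, and put
\[
\Theta=T_\MM(-\log\Sigma),\qquad H(S)=H^1(D,\Theta).
\]
The representation $H(S)$ is the space of infinitesimal equisingular deformations of $S$ \cite{Wa,G1}. It is zero if $S$ is smooth or a node.

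A \emph{family} is a family of invariant curves $(S_t)_{t\in P}$ over a connected manifold $P$, whose minimal desingularizations are obtained simultaneously by blowing up sections, with a total transform that has relative normal crossings. Two curves have the same \emph{$G$-type} if they are joined by a chain of families. A family is \emph{complete} if its Kodaira--Spencer maps $T_tP\to H(S_t)^G$ are all onto. It is \emph{effective} if they are all injective, that is, if it is analytically trivial in no direction. The number of moduli is
\[
\dim\mathbb M_G(S)=\max\{\dim P\ :\ (S_t)_{t\in P}\text{ is effective and of the $G$-type of }S\}.
\]
No genericity is required here, so all strata are taken into account. A property holds for the \emph{generic} curve of a $G$-type if, in every complete family of that type, it holds outside a countable union of proper analytic subsets.

The local terms of our formula are built from $G$-line bundles on $\mathbb P(V)$. These are the bundles $\OO(k)\otimes\chi$, with $\chi$ a linear character of $G$. Their Euler characteristics $e=H^0-H^1$, in the representation ring, are
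\[
e(\OO(k)\otimes\chi)=\begin{cases}
\chi\otimes\Sym^kV^* & k\ge0,\\
0 & k=-1,\\
-\chi\otimes\det V\otimes\Sym^{-k-2}V & k\le-2 .
\end{cases}
\]

\begin{defn*}
Let $\Lambda_1,\Lambda_2$ be $G$-line bundles and $d=\deg\Lambda_1+\deg\Lambda_2$. A $G$-line bundle $\Lambda$ is \emph{forced} if $2\deg\Lambda>d$ and the trivial representation has positive multiplicity in $e(\Lambda^{-1}\Lambda_1)+e(\Lambda^{-1}\Lambda_2)$.
\begin{itemize}
\item If there are forced bundles, let $L$ be the one of highest degree, let $N=\Lambda_1\Lambda_2L^{-1}$, and set
\[
\sigma_G(\Lambda_1,\Lambda_2)=H^1(N)+\sigma_G(L,N(1)).
\]
\item Otherwise, set
\[
\sigma_G(\Lambda_1,\Lambda_2)=-\sum_{0\le k\le -d/2-2}\bigl(e(\Lambda_1(k))+e(\Lambda_2(k))\bigr).
\]
\end{itemize}
\end{defn*}

For the pairs that we use, the proof will show that $L$ is unique and that the recursion stops.

Suppose that $S$ is neither smooth nor a node. Let $\MM_1$ be the blow-up of the origin, $D_1=\mathbb P(V)$ its exceptional curve and $\tilde S$ the strict transform of $S$. For $q\in\tilde S\cap D_1$, let $i_q=(\tilde S\cdot D_1)_q$. The germs $\tilde S_q$ and $S_q=\tilde S_q\cup D_1$ are invariant under the stabilizer $G_q$, and they need fewer blow-ups than $S$. So we can define a representation $\sigma_G(S)$ and an integer $\tau_G(S)$ by induction, starting from $\tau_G=0$ for a smooth curve and $\tau_G=1$ for a node:
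\begin{gather}
\rho_q=\tau_{G_q}(S_q)-\tau_{G_q}(\tilde S_q)-i_q,\label{eq:rho}\\
R=\OO_{D_1}\Bigl(-\sum_q\rho_q\,q\Bigr),\qquad Q=T_{D_1}\Bigl(-\sum_q(i_q-\rho_q)\,q\Bigr),\label{eq:RQ}\\
\sigma_G(S)=\begin{cases}
\sigma_G(R,Q)&\text{if }\deg R\le\deg Q,\\
H^1(Q)+\sigma_G(R,Q(1))&\text{otherwise,}
\end{cases}\label{eq:sigma}\\
\tau_G(S)=\binom{\nu(S)}{2}-2+\dim\sigma_G(S)+\sum_q\tau_{G_q}(S_q).\label{eq:tau}
\end{gather}
In practice, one uses $T_{D_1}=\OO(2)\otimes\det V$ and $\OO(-\operatorname{div}\phi)=\OO(-k)\otimes\C\phi$ for a semi-invariant binary form $\phi$ of degree $k$. All these data are discrete, so they depend only on the $G$-type. Any curve of the type can be used to compute them.

\begin{mainthm}
Let $G$ be finite and let $S$ be a reduced $G$-invariant germ of curve. Let $p$ run over a set of representatives of the $G$-orbits of centers of $E$. Then
\[
\dim\mathbb M_G(S)=\sum_p\dim\sigma_{G_p}(S_p)^{G_p}.
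\]
If $S$ is generic in its $G$-type, then its Tjurina number is $\tau_G(S)$ and
\[
H(S)\simeq\bigoplus_p\Ind_{G_p}^G\sigma_{G_p}(S_p).
\]
For an arbitrary $S$, one has $\tau(S)\ge\tau_G(S)$, and $H(S)$ contains this representation.
\end{mainthm}

\begin{rem*}
When $G$ has no reflections, vector fields on $\C^2/G$ are the invariant vector fields on $\C^2$. The theorem therefore also answers Zariski's question for curves on any quotient surface singularity.
\end{rem*}

\begin{example*}
Let $G$ be trivial and $m=\nu(S)$. A bundle is forced exactly when $2\deg\Lambda=d+1$. Hence $\dim\sigma_G(S)=\sigma(m)$ if $\deg R\le\deg Q+1$. Otherwise it is the larger number $\sigma(m-1)+m-3-\sum\rho_q$. Formula (\ref{eq:genzmer}) says that only the first case occurs along the desingularization of a branch. For reducible curves, we get the number computed by the algorithm of \cite{G3,G4}.
\end{example*}

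\begin{example*}
Let $G=\mu_5$ act with weights $1,2$ on the coordinates $x,y$, and let $S=\{y^6=x^7\}$. Write $[w]$ for the character of weight $w$. There is one point $q$, and $S_q$ is of type $A_{11}$. Thus $H(S_q)=0$, $\rho_q=5$, $R=\OO(-5)$ and $Q=\OO(1)[4]$. The successive pairs $(L,N)$ are
\[
(\OO,\ \OO(-4)[4]),\qquad(\OO(-1)[2],\ \OO(-2)[2]),
\]
which gives $\sigma_G(S)=[2]+[3]+2[4]$. There are no moduli, and $\tau_G(S)=28$. Without symmetry there are two moduli and the generic Tjurina number is $26$. The value $28$ is reached by $y^6-x^7+x^4y^4$, which appears in \cite{G1} as an example of a non-generic curve.
\end{example*}

\begin{example*}
Let $G=\mu_n$ act by homotheties, and let $S$ be an ordinary point of multiplicity $m\ge n+2$. Then $R=\OO$ and $\deg Q=2-m$. The group acts on $Q(j)$ by a non-trivial character for $0<j<n$, so $\OO$ stays forced for these $j$. We find
\begin{gather*}
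\dim\mathbb M_G(S)=m-3+\sum_{k\ge0}\max\bigl(0,\,m-4-(2k+1)n\bigr),\\
\tau_G(S)=(m-1)^2-\lfloor(m-n-2)^2/4\rfloor .
\end{gather*}
For $n=1$ these are the values of \cite{BGM}.
\end{example*}

\begin{example*}
Let $G$ be the binary icosahedral group, and let $S$ be the orbit of a general line, which consists of $60$ lines. The invariants have Hilbert series $(1+t^{30})/((1-t^{12})(1-t^{20}))$. Starting from $(R,Q)$, the degrees of the successive pairs $(L,N)$ are
\[
(0,-58),\quad(0,-57),\quad(-20,-36),\quad(-20,-35),
\]
and nothing is forced for the degrees $(-20,-34)$. Hence $\sigma_G(S)$ has dimension $57+56+35+34+702=884$, and its invariant part has dimension $1+6$. There are $7$ moduli and $\tau_G(S)=2712$, against $2669$ without symmetry.
\end{example*}

\subsection*{The Saito module of a curve with symmetries.}

The module $\Der(S)$ of vector fields tangent to $S$ is free of rank two \cite{Sa}. The key to (\ref{eq:genzmer}) is that a generic branch has a basis whose multiplicities differ by at most one. This fails in the presence of symmetries, and we replace it by a rigidity property.

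Let $B$ be a $G$-bundle of rank two on $D_1$. We call it \emph{balanced} if it is isomorphic to some $\OO(k)^2$ once the action is forgotten, and we then put $L=0$ and $N=B$. Otherwise, $L\subset B$ denotes the unique line subbundle of maximal degree, and $N=B/L$. We call $B$ \emph{rigid} if it is balanced or if $H^1(L^{-1}N)^G=0$.

Let $\TT_0$ be the locally free sheaf of vector fields on $\MM_1$ tangent to $\tilde S\cup D_1$. Define
\[
B_j=\TT_j|_{D_1},\qquad\TT_{j+1}=\ker(\TT_j\to N_j),
\]
where $L_j$ and $N_j$ are attached to $B_j$ as above. Such sequences of elementary modifications go back to Friedman and Morgan \cite{FM}. The \emph{radial subbundle} of $B_0$ is the kernel of $B_0\to T_{D_1}$.

\begin{thm}\label{thm:rigid}
\textup{(a)} If $S$ is generic in its $G$-type, then $B_j$ is rigid for all $j\ge1$. So is $B_0$, unless $L_0$ is the radial subbundle.

\textup{(b)} For any $S$, every effective family of the $G$-type of $S$ has dimension at most $\dim H(S)^G$.
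\end{thm}

Both parts come from one statement, which involves neither the group nor genericity. A \emph{lattice} is a sheaf
\[
\VV=T_\MM(-\log\Sigma')(-A),
\]
where $A=\sum a_iD_i$ with $a_i\in\mathbb Z$, and $\Sigma'$ is obtained from $\Sigma$ by deleting some of the $D_i$. The deleted components are called \emph{dicritical}. At a general point of $D_i=\{x=0\}$, the possible lattices form a chain
\begin{equation}\label{eq:chain}
\cdots\supset x^a\langle\partial_x,\partial_y\rangle\supset x^a\langle x\partial_x,\partial_y\rangle\supset x^{a+1}\langle\partial_x,\partial_y\rangle\supset\cdots
\end{equation}
A section of $\VV$ is \emph{adapted} along $D_i$ if it does not belong to the next smaller term of this chain. This depends only on its image in $\VV|_{D_i}$. The Lie derivative along a section of $\Theta$ preserves every lattice. So it acts on $\VV|_Z=\VV/\VV(-Z)$ for any divisor $Z>0$ supported on $D$.

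\begin{thm}\label{thm:onto}
Let $X\in H^0(Z,\VV|_Z)$ be adapted along every component of $Z$. Then the map
\[
H(S)\to H^1(Z,\VV|_Z),\qquad Y\mapsto[Y,X],
\]
is onto.
\end{thm}

The idea of deforming a tangent foliation together with the curve is Genzmer's \cite{G1,G2}, as is the use of its dicritical components \cite{G3,G4}. Theorem \ref{thm:onto} plays the role of the surjectivity of his operator of basic vector fields. Testing a first cohomology group on polar parts is in the spirit of the work of Nagy and N\'emethi on generic surface singularities \cite{NN}.

\subsection*{Structure of the article.}
The logical order is
\[
\text{Theorem \ref{thm:onto}}\Longrightarrow\text{Theorem \ref{thm:rigid}}\Longrightarrow\text{Main Theorem}.
\]
Section \ref{sec:1} derives the formula from Theorem \ref{thm:rigid}. Section \ref{sec:2} proves Theorem \ref{thm:onto}, and Section \ref{sec:3} deduces Theorem \ref{thm:rigid} from it. Throughout, blow-ups are regarded as germs along their exceptional divisors, so coherent sheaves have no $H^2$. On $D_1$ we have $\OO(1)=\OO(-D_1)|_{D_1}$.

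\section{Dimension of the moduli space \& Theorem \ref{thm:rigid} $\Longrightarrow$ Main Theorem}\label{sec:1}

We first check that genericity is inherited by the germs which occur in the induction.

\begin{lem}\label{lem:families}
\textup{(a)} In a family, the multiplicity of each irreducible representation in $H(S_t)$ is upper semicontinuous. Every invariant curve belongs to a complete family.

\textup{(b)} A complete family induces complete families of $G_q$-invariant curves $S_q$ and $\tilde S_q$.
\end{lem}

\begin{proof}
(a) The top direct image commutes with base change, so the spaces $H(S_t)$ are the fibres of a coherent $G$-sheaf on $P$. This gives the semicontinuity. It also shows that surjectivity of the Kodaira--Spencer map is an open condition, so it suffices to achieve it at $S$.

Write $E$ as a sequence $\MM=\MM_n\to\cdots\to\MM_1\to\C^2$ of blow-ups of orbits. Let $\Theta_k$ be the sheaf of vector fields on $\MM_k$ tangent to the exceptional divisor. On a newly created curve, $\Theta_k$ restricts to an extension of line bundles of non-negative degrees. Hence $H^1(\Theta_1)=0$, and $\Theta_k$ has no higher direct image on $\MM_{k-1}$. Its direct image consists of the sections of $\Theta_{k-1}$ vanishing at the centers. Finally, $\Theta_n/\Theta$ is the normal sheaf of the strict transform of $S$.

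By the corresponding exact sequences, $H(S)^G$ has a filtration whose quotients are spanned by two kinds of classes. The first are invariant infinitesimal motions of centers along the smooth part of the exceptional divisor. The second are invariant infinitesimal motions of the strict transform. A motion of the first kind integrates equivariantly, because the fixed locus of a finite group is smooth. For the second kind, take coordinates linearizing the stabilizer of a branch, in which the branch is $y=0$ and $D$ is $x=0$. An invariant normal field $h(x)\partial_y$ integrates to $y=th(x)$, and we transport this deformation by $G$. Both constructions work with parameters. Performing them in turn gives the required family.

(b) Let $\MM_q$ be the part of $\MM$ above the germ $(\MM_1,q)$. By the Leray spectral sequence, $H(S)\to\bigoplus_qH(S_q)$ is onto. Hence so is $H(S)^G\to H(S_q)^{G_q}$.

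Let $\MM'$ be the minimal desingularization of $\tilde S_q$, with its logarithmic tangent sheaf $\Theta'$. There is a morphism $\kappa:\MM_q\to\MM'$, and its differential $\Theta\to\kappa^*\Theta'$ induces a map $H(S_q)\to H(\tilde S_q)$. The quotient $\Theta'/\kappa_*\Theta$ is supported on finitely many points and a disc, so it has no $H^1$. Thus $H^1(\kappa_*\Theta)\to H^1(\Theta')$ is onto. This map factors through $H(S_q)$, so $H(S_q)\to H(\tilde S_q)$ is onto. All these maps are equivariant and compatible with Kodaira--Spencer classes.
\end{proof}

From now on $S$ is neither smooth nor a node, and $m=\nu(S)$. A vector field tangent to a singular germ of curve vanishes at the singular point, so it lifts to the blow-up and is tangent to the total transform. Therefore $H^0(\TT_0)=\Der(S)$, and $\TT_0$ is the direct image of $\Theta$ on $\MM_1$. The Leray spectral sequence gives
\begin{equation}\label{eq:leray}
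0\to H^1(\TT_0)\to H(S)\to\bigoplus_qH(S_q)\to0 .
\end{equation}

The next lemma holds for every curve. Its first part is a form of the known relation between $\tau$ and $H(S)$ used in \cite{AABM,GH}.

\begin{lem}\label{lem:tjurina}
\textup{(a)} One has $\tau(S)=\binom m2-2+\dim H^1(\TT_0)+\sum_q\tau(S_q)$.

\textup{(b)} Define $R$ and $Q$ by \textup{(\ref{eq:RQ})}, with $\rho_q=\tau(S_q)-\tau(\tilde S_q)-i_q$. Then $R$ is the radial subbundle of $B_0$, and $B_0/R\simeq Q$.
\end{lem}

\begin{proof}
(a) Let $f$ be a reduced equation of $S$ and let $C=\tilde S+D_1$. Differentiating local equations of $C$ gives a map $T_{\MM_1}\to\OO_C(C)$. Its kernel is $\TT_0$ and its cokernel has length $\sum_q\tau(S_q)$. Since $H^1(T_{\MM_1})=0$, the induced map on global sections has a cokernel of dimension
\[
\dim H^1(\TT_0)+\sum_q\tau(S_q).
\]
Now $H^0(T_{\MM_1})$ consists of the vector fields vanishing at the origin, $H^0(\OO_C(C))$ is $f^{-1}\mm^{m-1}/\OO$, and the map is $X\mapsto X(f)/f$. So the cokernel is $\mm^{m-1}/((f)+\mm(f_x,f_y))$. All elements of $\Der(S)$ vanish at the origin, so this space has dimension $\tau(S)+2-\binom m2$.

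(b) Near $q$, let $D_1=\{x=0\}$ and $\tilde S=\{g=0\}$. The functions $Y(x)$, for $Y\in\Der(\tilde S_q)$, form the ideal $(g,g_y):g_x$. Let $(y^\rho)$ be its restriction to $D_1$. The sections of $\TT_0$ with zero image in $T_{D_1}$ are the fields $xY$. Hence the radial subbundle is generated by $y^\rho\,x\partial_x$. The class of $x\partial_x$ along $D_1$ does not depend on the coordinates and is $G$-invariant. By Saito's criterion \cite{Sa}, a basis of $\TT_0$ has determinant $xg$ up to a unit. So the image of $B_0$ in $T_{D_1}$ is generated by $y^{i_q-\rho}\partial_y$.

It remains to see that $\rho=\rho_q$. The Tjurina ideal of $S_q$ is $I=(xg,\,g+xg_x,\,xg_y)$. We have $I+(x)=(x,g)$ and $I:x=(g,xg_x,g_y)$. Moreover,
\[
(g,g_x,g_y)/(g,xg_x,g_y)\simeq\OO/\bigl((x)+((g,g_y):g_x)\bigr)
\]
has length $\rho$. Therefore $\tau(S_q)=i_q+\tau(\tilde S_q)+\rho$.
\end{proof}

By construction $\TT_j(-D_1)\subset\TT_{j+1}$, with quotient $L_j$. This gives exact sequences
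\begin{equation}\label{eq:ext}
0\to N_j(1)\to B_{j+1}\to L_j\to0 .
\end{equation}

\begin{lem}\label{lem:chain}
\textup{(a)} If $L_{j+1}\ne0$, then $L_j\neq0$ and the map $L_{j+1}\to L_j$ is non-zero. The bundle $B_j$ is balanced for $j$ large.

\textup{(b)} As representations, $H^1(\TT_j)\simeq\bigoplus_{k\ge j}H^1(N_k)$.
\end{lem}

\begin{proof}
(a) If $L_j=0$, then $B_{j+1}=B_j(1)$ is balanced. If $L_j$ and $L_{j+1}$ are non-zero, then
\[
2\deg L_{j+1}>\deg L_j+\deg N_j+1\ge2\deg N_j(1).
\]
So $L_{j+1}$ is not contained in $N_j(1)$, and it maps non-trivially to $L_j$. As long as $L_j\ne0$, the degree of $L_j$ does not increase with $j$, while that of $B_j$ increases by one. Thus the inequality $2\deg L_j>\deg B_j$ cannot persist.

(b) If the summands of $N_j$ have negative degree, then $H^0(N_j)=0$ and
\[
0\to H^1(\TT_{j+1})\to H^1(\TT_j)\to H^1(N_j)\to0
\]
is exact. Otherwise the summands of $B_k$ have non-negative degree for all $k\ge j$, by (\ref{eq:ext}). Then $H^1(N_k)=0$, and $H^1(\TT_k)=0$ by the theorem on formal functions. By (a), this second case occurs for $j$ large.
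\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $S$ be generic. We argue by induction on the number of blow-ups, for all finite groups at once. By Lemma \ref{lem:families}(b), the generic statements hold for $S_q$ and $\tilde S_q$. So the bundles $R$ and $Q$ of Lemma \ref{lem:tjurina} are those defined by (\ref{eq:rho}) and (\ref{eq:RQ}).

Suppose that $B_j$ is rigid and is an extension of two $G$-line bundles $\Lambda_1,\Lambda_2$, in either order. We claim that
\begin{equation}\label{eq:claim}
H^1(\TT_j)=\sigma_G(\Lambda_1,\Lambda_2).
\end{equation}
If $\Lambda$ is forced, then $H^0(\Lambda^{-1}B_j)^G\neq0$, so there is a non-zero equivariant map $\Lambda\to B_j$. Since $2\deg\Lambda>\deg B_j$, the bundle $B_j$ is not balanced and this map lands in $L_j$. Hence $\deg\Lambda\le\deg L_j$, with equality only if $\Lambda\simeq L_j$. Conversely, suppose that $B_j$ is not balanced. The multiplicity of the trivial representation in $e(L_j^{-1}B_j)$ is
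\[
1-\dim H^1(L_j^{-1}N_j)^G=1,
\]
so $L_j$ is forced.

Thus nothing is forced exactly when $B_j$ is balanced. In that case $N_{j+k}=B_j(k)$ for all $k\ge0$, and (\ref{eq:claim}) is Lemma \ref{lem:chain}(b). Otherwise $L=L_j$ and $N=N_j$. By Theorem \ref{thm:rigid}(a) and (\ref{eq:ext}), the bundle $B_{j+1}$ is a rigid extension of $L$ by $N(1)$. So (\ref{eq:claim}) follows from Lemma \ref{lem:chain} by descending induction on $j$.

If $\deg R\le\deg Q$, then $L_0\ne R$. So $B_0$ is rigid, and we apply (\ref{eq:claim}) with $j=0$. If $\deg R>\deg Q$, then $L_0=R$ and $N_0=Q$, and we apply it with $j=1$. In both cases $H^1(\TT_0)=\sigma_G(S)$, by (\ref{eq:sigma}). The formulas for $H(S)$ and $\tau(S)$ now follow from (\ref{eq:leray}), Lemma \ref{lem:tjurina}(a) and (\ref{eq:tau}). The statement about arbitrary curves follows from Lemma \ref{lem:families}(a) and the semicontinuity of $\tau$.

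Finally, let $h=\dim H(S)^G$ for $S$ generic. By Frobenius reciprocity, $h$ is the sum in the statement. Theorem \ref{thm:rigid}(b) gives $\dim\mathbb M_G(S)\le h$. Near a generic point of a complete family, the spaces $H(S_t)^G$ form a vector bundle of rank $h$. A small slice transverse to the kernel of the Kodaira--Spencer map is then an effective family of dimension $h$.
\end{proof}

The same computation describes the Saito module. Let $r$ be the first index for which $B_r$ is balanced. For $S$ generic, $r$ is the number of steps taken, from $(R,Q)$, to reach the final pair $(\Lambda_1,\Lambda_2)$ of the recursion.

\begin{cor*}
Let $S$ be generic in its $G$-type and put $a=(m-r)/2-1$. Then $\Der(S)\simeq\OO\otimes U$ with $U=e(\Lambda_1(a))+e(\Lambda_2(a))$, and
\[
\min_{X\in\Der(S)}\nu(X)=\frac{m-r}2 .
\]
\end{cor*}

\begin{proof}
The bundle $B_r$ has degree $2-m+r=-2a$, so $B_r(a)=\OO\otimes U$. Its sections lift equivariantly to $\TT_r(-aD_1)$, because $H^1(\TT_r(-(a+1)D_1))=0$. The lifts trivialize this sheaf. By Hartogs' theorem they give a basis of $\Der(S)$. As sections of $\TT_0$, they vanish along $D_1$ to order at least $a$. One of them has order exactly $a$, since $B_r\to B_0$ is non-zero by Lemma \ref{lem:chain}(a). It remains to note that a field of multiplicity $\nu$ has order $\nu-1$.
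\end{proof}

For the icosahedral example, $r=4$ and the minimal multiplicity is $28$.

\section{Adapted vector fields \& proof of Theorem \ref{thm:onto}}\label{sec:2}

Let $K$ be the canonical bundle of $\MM$, so that $\omega_Z=K(Z)|_Z$. Suppose that the map of Theorem \ref{thm:onto} is not onto. By Serre duality on $Z$, its image is annihilated by a non-zero section
\[
\eta\in H^0(Z,\VV^\vee\otimes\omega_Z)=H^0\bigl(\VV^\vee\otimes K(Z)/\VV^\vee\otimes K\bigr).
\]
We may replace $Z$ by the divisor of poles of $\eta$. Then $Z=\sum b_iD_i$, and $\eta$ has a pole of order exactly $b_i$ along each component of $Z$. Since $R^1E_*\OO_\MM=0$, we have $H^1(\OO_Z)=0$ and so $H^0(\omega_Z)=0$. In particular,
\begin{equation}\label{eq:orth}
\eta(X)=0 .
\end{equation}

\subsection{The support of $Z$ has no dicritical component.}
Suppose that $D_i$ is dicritical and that $b=b_i\ge1$. Put $a=a_i$. In coordinates centered at a general point $c$ of $D_i=\{x=0\}$, write
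\[
X=x^a(u\,\partial_x+v\,\partial_y),\qquad
\eta=x^{-a-b}(\alpha\,\dd x+\beta\,\dd y)\otimes\dd x\wedge\dd y .
\]
Since $X$ is adapted, $u(c)\neq0$. On $D_i$ we have $(\alpha,\beta)\ne(0,0)$, and $\alpha u+\beta v=0$ by (\ref{eq:orth}). Hence $\beta(c)\ne0$.

Cover $D$ by $D\setminus\{c\}$ and a small disc around $c$. On the intersection, the field
\[
Y=x^by^{-1}\partial_y
\]
is a section of $\Theta$, so it defines a class in $H(S)$. Modulo $x^b\VV$ we have
\[
[Y,X]\equiv-b\,u\,x^{a+b-1}y^{-1}\partial_y,
\]
and therefore
\[
\eta([Y,X])=-b\,u\beta\,\frac{\dd x\wedge\dd y}{xy}.
\]
The trace of this class of $H^1(\omega_Z)$ is its residue $\pm b\,u(c)\beta(c)$, which is not zero. This contradicts the choice of $\eta$.

\subsection{The divisor $Z$ is reduced.}
Let $\Gamma$ be the reduced support of $Z$. We now know that $\Gamma\subset\Sigma'$. Fix $D_i\subset\Gamma$ and let $n_i=(\Sigma'-D_i)\cdot D_i$. Since $X$ is adapted, its component tangent to $D_i$ is a non-zero section of $T_{D_i}(-(\Sigma'-D_i)-A)$. Thus
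\begin{equation}\label{eq:deg1}
2-n_i-A\cdot D_i\ge0 .
\end{equation}
On the other hand, $\eta$ is a section of $\Omega^1_\MM(\log\Sigma')\otimes K(A+Z)$ over $Z$. Its residue along $D_i$ is a section of $K(A+Z)|_{D_i}$. If this residue were zero, the leading term of $\eta$ would be a non-zero multiple of $\dd y$, which does not annihilate the leading term of $X$. By (\ref{eq:orth}) the residue is therefore non-zero, and
\begin{equation}\label{eq:deg2}
(K+A+Z)\cdot D_i\ge0 .
\end{equation}
Add the two inequalities and use $K\cdot D_i=-2-D_i^2$. We get $(Z-\Sigma')\cdot D_i\ge0$, that is,
\[
(Z-\Gamma)\cdot D_i\ge(\Sigma'-\Gamma)\cdot D_i\ge0\qquad\text{for all }D_i\subset\Gamma .
\]
The divisor $Z-\Gamma$ is effective and supported on $\Gamma$, so $(Z-\Gamma)^2\ge0$. The intersection form is negative definite, hence $Z=\Gamma$. It follows that $\Gamma$ does not meet $\Sigma'-\Gamma$, and that (\ref{eq:deg1}) and (\ref{eq:deg2}) are equalities.

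\subsection{The residue relations.}
The connected components of $\Gamma$ are trees of rational curves, and $K(A+Z)$ has degree zero on each $D_i\subset\Gamma$. So this bundle is trivial on $\Gamma$. We may thus regard $\eta$ as a section of $\Omega^1_\MM(\log\Gamma)|_\Gamma$, whose residues are non-zero constants $c_i$.

Along $D_i=\{x=0\}$, write locally $\eta=c_i\,\dd x/x+\theta$. Here $\theta$ is a logarithmic form on $D_i$, with residue $c_j$ at $D_i\cap D_j$. When $x$ is replaced by $gx$, the form $\theta$ changes by $-c_i\,\dd g/g$. So the forms $\theta/c_i$ define a logarithmic connection on the normal bundle of $D_i$. As in the Camacho--Sad formula \cite{CS}, the residue theorem gives
\[
\sum_{D_j\subset\Gamma}c_j\,D_j\cdot D_i=0\qquad\text{for all }D_i\subset\Gamma .
\]
The intersection matrix of $\Gamma$ is invertible, so all the $c_i$ vanish. This contradiction proves Theorem \ref{thm:onto}. \qed

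\section{Theorem \ref{thm:onto} $\Longrightarrow$ Theorem \ref{thm:rigid}}\label{sec:3}

In this section all lattices and divisors are $G$-invariant. They are given by discrete data, so they extend to any family. A subscript $\chi$ denotes the isotypic part of a representation for a linear character $\chi$. If the section $X$ of Theorem \ref{thm:onto} is semi-invariant with character $\chi$, then averaging over $G$ shows that
\begin{equation}\label{eq:ontoG}
H(S)^G\to H^1(Z,\VV|_Z)_\chi,\qquad Y\mapsto[Y,X],
\end{equation}
is onto.

\subsection{Step 1: vector fields follow the deformations of the curve.}

\begin{lem}\label{lem:follow}
In any family, the following holds for $t$ outside a countable union of proper analytic subsets of $P$. For all $\VV$ and $Z$, all $X\in H^0(Z,\VV|_Z)$ and all $Y$ in the image of $T_tP\to H(S_t)^G$, the class $[Y,X]$ is zero.
\end{lem}

\begin{proof}
There are countably many pairs $(\VV,Z)$. Each one gives a locally free sheaf on a family of compact curves $Z_t$ that is flat over $P$. Choose $t$ at which each function $\dim H^0(Z_t,\VV|_{Z_t})$ is locally constant. By Grauert's theorem, $X$ extends to a section $\mathbf X$ over a neighbourhood of $t$.

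Take a vector field near $t$ in $P$. Lift it locally to fields $\theta_\alpha$ on the family of desingularizations, tangent to the total transform. Its Kodaira--Spencer class $Y$ is represented by $\theta_\beta-\theta_\alpha$. The Lie derivatives along the $\theta_\alpha$ preserve the relative lattices. So the cocycle
\[
[\theta_\beta-\theta_\alpha,\mathbf X]=[\theta_\beta,\mathbf X]-[\theta_\alpha,\mathbf X]
\]
is a coboundary, and so is its restriction to the fibre over $t$.
\end{proof}

In a complete family, the map (\ref{eq:ontoG}) is then both zero and onto. Hence, for a generic curve,
\begin{equation}\label{eq:vanishing}
H^1(Z,\VV|_Z)_\chi=0
\end{equation}
whenever $H^0(Z,\VV|_Z)_\chi$ contains a section adapted along every component of $Z$.

\subsection{Step 2: the bound on effective families.}
Let $(S_t)_{t\in P}$ be effective. Choose $t$ as in Lemma \ref{lem:follow}, and work on the desingularization of $S_t$. The space $H^0(\Theta)^G$ is not zero, since it contains the product of the Euler field by any invariant function vanishing on $S_t$. Along each $D_i$, take the smallest term of (\ref{eq:chain}) which contains this space. This defines an invariant lattice $\VV\subset\Theta$. By Hartogs' theorem,
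\[
H^0(\VV)^G=H^0(\Theta)^G .
\]
A general element $X$ of this space is adapted along every $D_i$.

Take $Z$ so large that $H^1(\VV)=H^1(Z,\VV|_Z)$. The map (\ref{eq:ontoG}), with $\chi$ trivial, is onto, and its kernel contains $T_tP$. Therefore
\[
\dim P\le\dim H^1(\Theta)^G-\dim H^1(\VV)^G=\dim H^1(\Theta/\VV)^G-\dim H^0(\Theta/\VV)^G,
\]
where the equality comes from the long exact sequence.

In any family, the sheaves $\Theta/\VV$ are flat over the base and have proper support. So the right-hand side is constant in families, and we may compute it on any curve $S$ of the same $G$-type. There it is at most $\dim H(S)^G$, because $H^1(\Theta)\to H^1(\Theta/\VV)$ is onto. This proves Theorem \ref{thm:rigid}(b).

\subsection{Step 3: a vector field attached to $L_j$.}
Now let $S$ be generic, and suppose that $B_j$ is not rigid. Then $L_j\ne0$, and we write $L_j\simeq\OO(-a)\otimes\chi$. Put
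\[
b=\begin{cases}j&\text{if $L_0$ is the radial subbundle},\\ j+1&\text{otherwise.}\end{cases}
\]
To prove Theorem \ref{thm:rigid}(a), we must show that $b=0$. Assume that $b\ge1$.

The bundle $L_j(a)\subset B_j(a)$ has a nowhere vanishing section of character $\chi$. We lift it to a section $X$, of character $\chi$, of the sheaf
\[
\TT_j(-aD_1)\,/\,\TT_0(-(a+j+1)D_1).
\]
To see that this is possible, consider the kernel of the projection of this sheaf onto $B_j(a)$. It is filtered by the images of the sheaves $\TT_k(-(a+j+1-k)D_1)$, for $0\le k\le j$. The successive quotients are $L_k(a+j-k)$, for $0\le k<j$. By Lemma \ref{lem:chain}(a), $\deg L_k\ge\deg L_j=-a$. So these quotients have positive degree, and the kernel has no $H^1$.

The map $L_j\to L_0$ is non-zero, again by Lemma \ref{lem:chain}(a). So $X$ has order exactly $a$ along $D_1$ with respect to $\TT_0$, and its leading term generically spans $L_0$. There are two cases at a general point of $D_1$.
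\begin{itemize}
\item If $L_0$ is not radial, then $X$ is adapted to $x^a\langle x\partial_x,\partial_y\rangle$.
\item If $L_0$ is radial, then $X$ is adapted to $x^{a+1}\langle\partial_x,\partial_y\rangle$.
\end{itemize}
In both cases, $X$ is well defined modulo $x^b$ times this module.

At each point $q\in D_1$ that is blown up by $E$, choose a germ $X_q\in\TT_0(-aD_1)_q$ representing $X$. By averaging, we may assume that the collection $(X_q)$ has character $\chi$. Each $X_q$ lifts to a meromorphic vector field on $\MM_q$, which is a section of $\Theta$ outside $D$. Along each $D_i$ above $q$, it is adapted to exactly one term of (\ref{eq:chain}). These terms, together with the one found along $D_1$, define an invariant lattice $\VV$.

By Hartogs' theorem, the $X_q$ and the other local representatives of $X$ are sections of $\VV$. They agree modulo $\VV(-bD_1)$ on the overlaps. So for every $Z>0$ whose coefficient on $D_1$ is $b$, they glue to a section
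\[
X\in H^0(Z,\VV|_Z)_\chi
\]
that is adapted along every component of $Z$.

\subsection{Step 4: the contradiction.}
Since $H^1(L_j^{-1}N_j)^G\ne0$, Serre duality gives a non-zero invariant section of
\[
L_j\otimes N_j^{-1}\otimes K_{D_1}=L_j^2\otimes(\det B_j)^{-1}\otimes K_{D_1}.
\]
The first $j$ modifications are along line bundles, so $\det\TT_j=(\det\TT_0)(-jD_1)$. Our section is therefore a section of character $\chi^{-2}$ of $\mathcal K|_{D_1}$, where
\[
\mathcal K=(\det\TT_0)^{-1}\otimes K_{\MM_1}\bigl((2a+j+1)D_1\bigr).
\]
In particular $\mathcal K$ has non-negative degree on $D_1$, so $H^1(\mathcal K(-D_1))=0$. The section thus extends to a section $\xi\in H^0(\MM_1,\mathcal K)$ of character $\chi^{-2}$.

Regard $\xi$ as a meromorphic section of $(\det\VV)^{-1}\otimes K$ on $\MM$. It is holomorphic outside $D$. Let $Z$ be its divisor of poles, which is invariant. At a general point of $D_1$, the sheaf $\det\VV$ equals $x^{2a}\det\TT_0$ if $L_0$ is not radial, and $x^{2a+1}\det\TT_0$ if it is. In both cases the coefficient of $D_1$ in $Z$ is exactly $b$. So Step 3 applies to this $Z$, and
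\[
\eta=\xi(X\wedge\,\cdot\,)\in H^0(Z,\VV^\vee\otimes\omega_Z)
\]
is well defined. It has character $\chi^{-1}$. It is not zero, because the leading terms of $\xi$ and of $X$ along $D_1$ are not zero.

By Serre duality, $H^1(Z,\VV|_Z)_\chi\neq0$. This contradicts (\ref{eq:vanishing}). Hence $b=0$, and Theorem \ref{thm:rigid} is proved. \qed

\begin{thebibliography}{99}
\bibitem{AABM} M. Alberich-Carrami\~nana, P. Almir\'on, G. Blanco, A. Melle-Hern\'andez, \emph{The minimal Tjurina number of irreducible germs of plane curve singularities}, arXiv:1904.02652.
\bibitem{BGM} J. Brian\c con, M. Granger, Ph. Maisonobe, \emph{Le nombre de modules du germe de courbe plane $x^a+y^b=0$}, Math. Ann. 279 (1988).
\bibitem{CS} C. Camacho, P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982).
\bibitem{CDG} A. Campillo, F. Delgado, S. M. Gusein-Zade, \emph{Equivariant Poincar\'e series of filtrations and topology}, arXiv:1202.4300.
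\bibitem{De} C. Delorme, \emph{Sur les modules des singularit\'es des courbes planes}, Bull. Soc. Math. France 106 (1978).
\bibitem{Do} A. K. Doan, \emph{Equivariant deformations of isolated singularities and applications}, arXiv:2606.09199.
\bibitem{Eb} S. Ebey, \emph{The classification of singular points of algebraic curves}, Trans. Amer. Math. Soc. 118 (1965).
\bibitem{FR} P. Fortuny Ayuso, J. Rib\'on, \emph{Explicit computation of the generic component of the analytic moduli of a plane branch}, arXiv:2405.09684.
\bibitem{FM} R. Friedman, J. W. Morgan, \emph{On the diffeomorphism types of certain algebraic surfaces II}, J. Differential Geom. 27 (1988).
\bibitem{G1} Y. Genzmer, \emph{Dimension of the moduli space of a germ of curve in $\C^2$}, arXiv:1610.05998.
\bibitem{G2} Y. Genzmer, \emph{The Saito module and the moduli of a germ of curve in $(\C^2,0)$}, arXiv:2009.09194.
\bibitem{G3} Y. Genzmer, \emph{Number of moduli for an union of smooth curves in $(\C^2,0)$}, arXiv:2106.13623.
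\bibitem{G4} Y. Genzmer, \emph{The Saito vector field of a germ of complex plane curve}, arXiv:2403.06587.
\bibitem{GH} Y. Genzmer, M. E. Hernandes, \emph{On the Saito basis and the Tjurina number for plane branches}, Trans. Amer. Math. Soc. 373 (2020).
\bibitem{HH} A. Hefez, M. E. Hernandes, \emph{The analytic classification of plane branches}, arXiv:0707.4502.
\bibitem{HR} M. E. Hernandes, M. E. Rodrigues Hernandes, \emph{The analytic classification of plane curves}, arXiv:2010.04874.
\bibitem{NN} J. Nagy, A. N\'emethi, \emph{The Abel map for surface singularities II. Generic analytic structure}, Adv. Math. 371 (2020).
\bibitem{Ri} D. S. Rim, \emph{Equivariant $G$-structure on versal deformations}, Trans. Amer. Math. Soc. 257 (1980).
\bibitem{Sa} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980).
\bibitem{Wa} J. Wahl, \emph{Equisingular deformations of plane algebroid curves}, Trans. Amer. Math. Soc. 193 (1974).
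\bibitem{Wl} C. T. C. Wall, \emph{A note on symmetry of singularities}, Bull. London Math. Soc. 12 (1980).
\bibitem{Za} O. Zariski, \emph{Le probl\`eme des modules pour les branches planes}, Hermann, Paris, 1986.
\end{thebibliography}
\end{document}
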